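\documentclass[aps,eqsecnum]{revtex4-2}
\usepackage{amsmath}
\newcommand{\bS}{{\bf S}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\Ht}{{\cal H}_{tot}}

\begin{document}

\title{Fully conservative decomposition algorithms for classical spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Suzuki-Trotter algorithms of Krech, Bunker, and Landau for classical
spin dynamics do not conserve the magnetization, and with a crystal field
or multispin exchange they rely on iterations to conserve the energy. We
remove both limitations. A closed formula with one square root advances a
spin without changing its length or the energy, and yields explicit,
reversible, volume preserving algorithms of every even order $p$. Carried
out in a suitably rotating frame and followed by a correction with at most
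four unknowns, these algorithms conserve the magnetization exactly as well.
We prove that the admissible time step and the error constants are
independent of the system size and of the configuration, even where the
conservation laws become degenerate. A fixed number of lattice sweeps per
step suffices. Alternatively, $n$ Newton iterations leave a conservation
error of order $\delta t^{(p+1)2^n}$. In contrast, we prove that no local
algorithm of range $r$ for unit spins conserves both energy and
magnetization with an error of higher order than $\delta t^{2r}$.
\end{abstract}
\maketitle

\section{Introduction}
The slow dynamics of a magnet is governed by its conservation laws. They
determine which modes diffuse, which propagate, and to which dynamic
universality class a critical point belongs. For most models of real
materials the corresponding time dependent correlations can only be
obtained by following many thermally prepared spin configurations over long
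times on a computer. An integration method for this purpose should be
inexpensive, and it should have the same conserved quantities as the model.

We consider $N$ unit spins $\bS_k$ with the Hamiltonian
$\Ht={\cal H}+{\cal H}_3+{\cal H}_4$ studied by Krech, Bunker, and Landau
\cite{KBL}, where
\begin{equation}\label{H}
{\cal H}=-J\sum_{\langle k,l\rangle}\left(S_k^xS_l^x+S_k^yS_l^y
+\lambda S_k^zS_l^z\right)-D\sum_k(S_k^z)^2
\end{equation}
and the three-spin and biquadratic interactions are
\begin{equation}\label{H34}
{\cal H}_3=-J_3\sum_{\langle k,l,m\rangle}(\bS_k\cdot\bS_l)(\bS_k\cdot\bS_m),
\qquad
{\cal H}_4=-J_4\sum_{\langle k,l\rangle}(\bS_k\cdot\bS_l)^2 .
\end{equation}
The lattice is arbitrary, and further neighbors may be included as long as
each spin has a bounded number of partners. The equations of motion
\begin{equation}\label{eqmot}
\frac{d}{dt}\bS_k=\frac{\partial\Ht}{\partial\bS_k}\times\bS_k
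\end{equation}
conserve the spin lengths, the energy, and the component $M_z$ of
$\bM=\sum_k\bS_k$. For $\lambda=1$ and $D=0$ they conserve all of $\bM$.
By the magnetization we always mean the conserved components.

The sublattice decomposition of Ref.~\cite{KBL}, found independently by
Frank, Huang, and Leimkuhler \cite{FHL}, is explicit and conserves spin
length and energy when $D=J_3=J_4=0$. Otherwise it needs iterations or
elliptic functions, an obstacle which has been emphasized again by Garanin
\cite{Garanin}. It does not conserve the magnetization. The midpoint
algorithms of Omelyan, Mryglod, and Folk \cite{OMF} observe all conservation
laws of Eq.~(\ref{H}), but each of their stages requires the solution of
$3N$ coupled nonlinear equations. Here we obtain all conservation laws for
the whole of $\Ht$, at any even order, from explicit operations and one
system of at most {\em four} equations per time step.

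Sec.~II reviews the existing methods. In Sec.~III we derive an algebraic
spin update which conserves the energy for all couplings. In Sec.~IV we add
exact conservation of the magnetization and prove that the resulting
algorithm works uniformly for all configurations and system sizes. In
Sec.~V we compare it with local algorithms, for which we prove a bound on
the attainable order of conservation. Sec.~VI summarizes the results, all
of which are analytical.

\section{Decomposition and midpoint methods}
We collect the spins in a vector $y$ with $3N$ components, Euclidean norm
$\|y\|$, and scalar product $\langle\cdot,\cdot\rangle$. For a function $F$
let $f_F(y)$ have the components
$f_{F,k}=\partial F/\partial\bS_k\times\bS_k$, so that Eq.~(\ref{eqmot})
reads $\dot y=f(y)$ with $f=f_{\Ht}$. A sweep is a pass over the lattice
with a bounded amount of work per site. The letter $C$ and the symbol
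${\cal O}$ in Sec.~IV stand for bounds which depend on the couplings, the
number of partners of a spin, and the order of the method, but {\em not} on
$N$ or on the configuration.

The sites can be divided into a bounded number $\ell$ of sublattices such
that no term of $\Ht$ contains two different spins of the same sublattice.
Let $U_i(\tau)$ advance sublattice $i$ by a time $\tau$ while the others
are frozen. If $U_i$ is smooth, correct to first order, and satisfies
$U_i(-\tau)=U_i(\tau)^{-1}$, then
\begin{equation}\label{Psi2}
\Psi_2(\delta t)=U_1(\delta t/2)\cdots U_{\ell-1}(\delta t/2)\,
U_\ell(\delta t)\,U_{\ell-1}(\delta t/2)\cdots U_1(\delta t/2)
\end{equation}
is reversible and of second order. Reversible methods of every even order
follow from Suzuki's recursion \cite{Suzuki,HLW}
\begin{equation}\label{Psip}
\Psi_{p+2}(\delta t)=\Psi_p(a_p\delta t)^2\,
\Psi_p\big((1-4a_p)\delta t\big)\,\Psi_p(a_p\delta t)^2,\qquad
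a_p=\frac{1}{4-4^{1/(p+1)}} .
\end{equation}
For bilinear exchange $U_i$ is a rotation of each spin about its local
field $\Omega_k$. For $D\neq0$ the axis depends on the unknown new spin.
In the fourth order example of Ref.~\cite{KBL} six iterations were used to
find it, and they consumed most of the gain in speed.

Das {\it et al.} \cite{Das} obtained an additional invariant for the XXZ
chain from the Cayley form of the rotations,
$\bS_k'-\bS_k=\delta t\,\Omega_k\times(\bS_k+\bS_k')/2$. Let $I$ be the sum
of $(\Omega_k\times\bS_k)^z$ over the first sublattice. The two sublattice
updates change $M_z$ by $\delta t(I+I')/2$ and $-\delta t(I'+I'')/2$, so
that $M_z+\delta t\,I/2$ is conserved. The extra term can be absorbed into
the spins only at the cost of the other conservation laws (see Sec.~V),
and it differs between the stages of Eq.~(\ref{Psip}). Symplectic methods,
whether based on spin clusters \cite{SS} or on the spherical midpoint rule
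\cite{MMV}, in general conserve the energy only approximately.

The midpoint rule $y'-y=\delta t\,f((y+y')/2)$ conserves linear and
quadratic invariants, and hence the spin lengths, the magnetization, and
the energy (\ref{H}). This argument does not extend to the quartic energies
(\ref{H34}). In Ref.~\cite{OMF} the rule is combined with
Eq.~(\ref{Psip}) and solved by iteration. After $n$ iterations per stage a
conservation error of order $\delta t^{n+2}$ remains.

Finally, one may correct the result of any method along the gradients of
the invariants \cite{HLW}. Garanin \cite{Garanin} does this for the energy
of a spin system, and Tapley \cite{Tapley} gives explicit variants for
general systems. The usual justification of such a projection assumes that
the gradients are linearly independent. Norton {\it et al.} \cite{Norton}
prove existence and order of the projected step near critical points of a
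single invariant, but they do not obtain such results for several
invariants. That is the case which we shall need.

\section{Algebraic decomposition methods}
With all other spins frozen, the part of $\Ht$ which depends on a given
spin is
\begin{equation}\label{h}
h(\bS)=\Omega\cdot\bS+\tfrac12\,\bS\cdot Q\bS
\end{equation}
with a symmetric matrix $Q$. For Eq.~(\ref{H}) one has
$Q=-2D\,{\bf e}_z{\bf e}_z^T$. The interactions (\ref{H34}) contribute to
$\Omega$ and $Q$, and a Zeeman term shifts $\Omega$. The motion generated
by $h$ is elliptic, as noted for $D\neq0$ in Ref.~\cite{KBL}. However, it
need not be followed for exactly the time $\tau$. We shall follow it for a
slightly different time, chosen so that the elliptic functions take
algebraic values. A similar relation between an algebraic map and a
reparametrized flow is known for the discrete rigid body \cite{MZ}.

Choose a right-handed orthonormal frame whose third axis is the present
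spin $\bS$, and describe the moving spin by the stereographic coordinate
$\zeta$,
\begin{equation}\label{stereo}
\bS'=\frac{(2\,{\rm Re}\,\zeta,\;2\,{\rm Im}\,\zeta,\;1-|\zeta|^2)}
{1+|\zeta|^2}.
\end{equation}
With ${\bf W}=\Omega+Q\bS$ and ${\bf d}=\bS'-\bS$ we have
$h(\bS')-h(\bS)={\bf W}\cdot{\bf d}+{\bf d}\cdot Q{\bf d}/2$, and therefore
\begin{equation}\label{Gamma}
\Gamma\equiv\tfrac12(1+|\zeta|^2)^2\,[h(\bS')-h(\bS)]
={\rm Re}(\bar w\zeta)+{\rm Re}(\bar\alpha\zeta^2)+\beta|\zeta|^2
+|\zeta|^2{\rm Re}(\bar u\zeta)+\gamma|\zeta|^4 ,
\end{equation}
where
\begin{gather}
w=W_1+iW_2,\qquad u=w-2(Q_{13}+iQ_{23}),\qquad
\alpha=\tfrac12(Q_{11}-Q_{22})+iQ_{12},\nonumber\\
\beta=\tfrac12(Q_{11}+Q_{22})-W_3,\qquad \gamma=Q_{33}-W_3 .
\end{gather}
The equation of motion is
$\dot\zeta=-\frac i2(1+|\zeta|^2)^2\,\partial h/\partial\bar\zeta$. On the
orbit $\Gamma=0$ it reduces to
$\dot\zeta=-i\,\partial\Gamma/\partial\bar\zeta$, and in particular
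$\dot\zeta(0)=-iw/2$. Write $\Gamma=A_2\bar\zeta^2+A_1\bar\zeta+A_0$ with
\[
2A_2=\alpha+u\zeta+2\gamma\zeta^2,\qquad
2A_1=w+2\beta\zeta+\bar u\zeta^2,\qquad
2A_0=\bar w\zeta+\bar\alpha\zeta^2 .
\]
Squaring $\dot\zeta=-i(2A_2\bar\zeta+A_1)$ and using $\Gamma=0$ eliminates
$\bar\zeta$. The result is
$\dot\zeta^2=4A_2A_0-A_1^2\equiv P(\zeta)=\sum_{j=0}^4c_j\zeta^j$ with
\begin{gather}
c_0=-\tfrac14w^2,\qquad c_1=\alpha\bar w-\beta w,\qquad
c_2=|\alpha|^2-\beta^2+u\bar w-\tfrac12\bar uw,\nonumber\\
c_3=\bar\alpha u+2\gamma\bar w-\beta\bar u,\qquad
c_4=2\gamma\bar\alpha-\tfrac14\bar u^2 .\label{cj}
\end{gather}
The classical invariants of this quartic are
\begin{equation}\label{g23}
g_2=c_0c_4-\frac{c_1c_3}{4}+\frac{c_2^2}{12},\qquad
g_3=\frac{c_0c_2c_4}{6}+\frac{c_1c_2c_3}{48}-\frac{c_2^3}{216}
-\frac{c_0c_3^2+c_1^2c_4}{16}.
\end{equation}

We need two properties of $g_2$ and $g_3$. First, they are real. By a
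theorem of Frobenius \cite{Frob}, the two discriminants of a polynomial
which is quadratic in each of two variables have the same invariants.
Since $\Gamma$ is real, its discriminants with respect to $\bar\zeta$ and
$\zeta$ have the coefficients $-c_j$ and $-\bar c_j$, so that
$g_i=\bar g_i$. Second, they are the same at every point of the orbit. A
change of frame is a substitution
$\zeta=(a\tilde\zeta+b)/(\bar a-\bar b\tilde\zeta)$ with
$|a|^2+|b|^2=1$. At fixed energy it multiplies $\Gamma$ by
$|\bar a-\bar b\tilde\zeta|^4$ and hence $P$ by
$(\bar a-\bar b\tilde\zeta)^4$. This is a unimodular transformation of a
binary quartic, which leaves $g_2$ and $g_3$ unchanged.

The solution of $\dot\zeta^2=P(\zeta)$ with $\zeta(0)=0$ is given by the
Biermann-Weierstrass formula \cite{WW}
\begin{equation}\label{BW}
\zeta(t)=\frac{-\dot\zeta(0)\,\wp'(t)+\frac12c_1[\wp(t)-\frac1{12}c_2]
+\frac14c_0c_3}{2[\wp(t)-\frac1{12}c_2]^2-\frac12c_0c_4},
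\end{equation}
where $\wp'^2=4\wp^3-g_2\wp-g_3$ and $\wp(t)\sim t^{-2}$ for $t\to0$. The
formula is usually stated for quartics with simple roots. It extends to all
$P$, because for $w\neq0$ one has $\ddot\zeta=P'(\zeta)/2$, so that the
Taylor coefficients of both sides are polynomials in
$\dot\zeta(0),c_1,\dots,c_4$. For $w=0$ the spin is at rest and both sides
vanish.

We now choose the time as
\begin{equation}\label{ttau}
t(\tau)=\int_0^\tau\frac{d\tau'}{\varrho(\tau')}=\tau+{\cal O}(\tau^5),
\qquad
\varrho(\tau)=\sqrt{1-\tfrac14g_2\tau^4-\tfrac14g_3\tau^6}.
\end{equation}
The substitution $\wp=1/\tau'^2$ turns this into the integral which inverts
$\wp$, so that $\wp(t)=1/\tau^2$ and $\wp'(t)=-2\varrho/\tau^3$. The
integral never has to be evaluated, and Eq.~(\ref{BW}) becomes
\begin{equation}\label{update}
\zeta=\frac{-\frac i2w\,\tau\varrho(\tau)
+\frac14c_1\tau^2\left(1-\frac1{12}c_2\tau^2\right)+\frac18c_0c_3\tau^4}
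{\left(1-\frac1{12}c_2\tau^2\right)^2-\frac14c_0c_4\tau^4}.
\end{equation}
Eqs.~(\ref{update}) and (\ref{stereo}) define the new spin.

The update has no small denominators. Let $\mu=\max|{\bf W}|+2\|Q\|$, where
the maximum is taken over the sphere and $\|Q\|$ is the operator norm. Then
$|w|,|u|,|\beta|,|\gamma|\le\mu$ and $|\alpha|\le\mu/2$. In units of
$\mu^2$ the moduli of $c_0,\dots,c_4$ are thus at most
$\frac14,\frac32,\frac{11}4,\frac72,\frac54$, which gives
$|g_2|\le2.26\mu^4$ and $|g_3|\le0.91\mu^6$. For $\mu|\tau|\le1$ it follows
that $\varrho^2>1/5$ and that the denominator in Eq.~(\ref{update}) has
modulus greater than $1/2$. By analyticity in $\tau$ the update agrees with
the exact motion over the time $t(\tau)$ on this whole interval.

Spin length and energy are therefore conserved exactly. Since $t(\tau)$ is
odd in $\tau$ and constant along the orbit, the update with $-\tau$ undoes
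the update with $\tau$. Moreover, at fixed $\tau$, $\Omega$, and $Q$ the
time $t$ is a smooth function of the value of $h$ alone. The update is then
the flow, over unit time, of the Hamiltonian $\int t\,dh$, and it preserves
area on the sphere. We take $U_i(\tau)$ to be this update applied to all
spins of sublattice $i$. Eqs.~(\ref{Psi2}) and (\ref{Psip}) then yield
{\em explicit, reversible algorithms of every even order which conserve the
spin lengths, the energy $\Ht$, and phase space volume exactly}. In
particular, they leave the canonical distribution invariant.

\section{Exact conservation of the magnetization}
The gradients of energy and magnetization are linearly dependent in every
configuration which rotates rigidly, such as a conical spin wave or a canted
antiferromagnet. Near such states the equations for an ordinary projection
become singular, and the implicit function theorem provides no time step
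which is valid for all configurations. We avoid this difficulty by making
the truncation error vanish at the same rate at which the gradients become
dependent.

Let $V$ be the space of symmetry axes of $\Ht$. It has dimension $m=3$ in
the isotropic case, and otherwise it is the $z$-axis with $m=1$. We write
$\bet\times y$ for the vector with components $\bet\times\bS_k$. The
gradient $\nabla F$ along the spheres has the components
$\bS_k\times f_{F,k}$, so that
$\langle\nabla F,\nabla F'\rangle=\langle f_F,f_{F'}\rangle$. On the product
of the unit balls the Jacobian of $f$ has bounded entries, and only a
bounded number of them are nonzero in each row and column. Hence
$\|f(y)-f(y')\|\le\Lambda\|y-y'\|$ with $\Lambda$ independent of $N$.

We first show that
\begin{equation}\label{key}
|\bet|\,\|f(y)\|\le\sqrt2\,\Lambda\,\|\bet\times y\|
\qquad\mbox{for all }\bet\in V .
\end{equation}
Let $|\bet|=1$, and replace each spin by the nearer of $\pm\bet$. The
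resulting configuration $y^0$ is invariant under rotations about $\bet$. So
are the torques $f_k(y^0)$, and since they are perpendicular to $\bet$ they
vanish. As $|\bS_k-\bS_k^0|\le\sqrt2\,|\bet\times\bS_k|$, Eq.~(\ref{key})
follows from the Lipschitz bound.

A time step from $y$ begins with the choice of a rotating frame. If
$f(y)=0$ there is nothing to do. Otherwise let $\bxi\in V$ minimize
$\|f(y)-\bxi\times y\|$, and put
\begin{equation}\label{K}
K=\Ht-\bxi\cdot\bM,\qquad \sigma=\|f_K(y)\|=\|f(y)-\bxi\times y\| .
\end{equation}
This choice of frame is known from the freezing method for equivariant
evolution equations \cite{BT}. It is a linear least squares problem in $m$
unknowns, whose solution is unique by Eq.~(\ref{key}). Since $\bxi\times y$
is an orthogonal projection of $f(y)$, both $\|\bxi\times y\|$ and $\sigma$
are at most $\|f(y)\|\le C\sqrt N$, and Eq.~(\ref{key}) gives
$|\bxi|\le\sqrt2\Lambda$. The vector $\bxi$ is held fixed during the step.
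Let ${\cal R}$ be the rotation of all spins about $\bxi$ by the angle
$|\bxi|\delta t$. By symmetry the exact solution after one step is
${\cal R}y^*$, where $y^*$ is obtained from $y$ by the flow of $K$.

For $\sigma>0$ we choose a basis $\bet_1,\dots,\bet_m$ of $V$ such that the
vectors $\bet_j\times y$ are mutually orthogonal and have norm $\sigma$.
They are orthogonal to $f_K(y)$ by the choice of $\bxi$. The functions
$F_0=K$ and $F_j=\bet_j\cdot\bM$ therefore satisfy
\begin{equation}\label{Gram}
\langle f_{F_i}(y),f_{F_j}(y)\rangle=\sigma^2\delta_{ij},
\qquad i,j=0,\dots,m .
\end{equation}
Eq.~(\ref{key}) shows that $|\bet_j|\le\sqrt2\Lambda$. However small
$\sigma$ may be, all $f_{F_j}$ and $\nabla F_j$ thus have components and
Lipschitz constants bounded by $C$.

Next we apply the algorithm $\Psi_p$ of Sec.~III to the Hamiltonian $K$.
The result $x$, with spins ${\bf X}_k$, obeys
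\begin{equation}\label{trunc}
\|x-y\|\le C\sigma\,\delta t,\qquad \|x-y^*\|\le C\sigma\,\delta t^{p+1}.
\end{equation}
To establish the factor $\sigma$, call a matrix $B(\delta t)$ local if it
has at most $C$ nonzero entries per row and column, and if the entries and
their first $p+1$ derivatives are bounded by $C$. Sums and products of local
matrices are local. Suppose that an intermediate configuration $z$
satisfies $z-y=Bf_K(y)$ with $B$ local. Then
\[
f_K(z)=f_K(y)+\int_0^1Df_K\big(y+s(z-y)\big)\,ds\;(z-y)
\]
is also a local matrix times $f_K(y)$. The next update displaces a spin by
$\int_0^{t(\tau)}D\phi_s\,ds\;f_{K,k}(z)$, where $D\phi_s$ is the Jacobian
of the flow of that spin with its partners frozen. The hypothesis thus
carries over to the next configuration, and by induction to $x$. Hence the
first $p+1$ derivatives of $x$ with respect to $\delta t$ have norm at most
$C\sigma$. The same is true of $y^*$, because each of its derivatives is a
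matrix of bounded norm times $f_K(y^*)$, and
$\|f_K(y^*)\|\le\sigma e^{C\delta t}$. The expansions of $x$ and $y^*$
agree through order $p$, so Eq.~(\ref{trunc}) follows from Taylor's theorem.
If $\sigma=0$, then ${\cal R}x$ is the exact solution and the step is
finished.

Otherwise we correct $x$. Fix a constant $b>0$ such that
$b|f_{F_j,k}|\le1$ always holds, and define the unit vectors
\begin{equation}\label{axes}
{\bf n}_{kj}=\sqrt{1-b^2|{\bf g}_{kj}|^2}\;{\bf X}_k-b\,{\bf g}_{kj},
\qquad {\bf g}_{kj}=f_{F_j,k}(x).
\end{equation}
With $R({\bf n},\theta)$ the rotation about ${\bf n}$ by $\theta$, let
$Y(\theta)$ be the configuration with the spins
\begin{equation}\label{Y}
{\bf Y}_k(\theta)=R({\bf n}_{km},\theta_m)\cdots
R({\bf n}_{k0},\theta_0)\,{\bf X}_k .
\end{equation}
The axes depend on the site, but the $m+1$ angles are common to all sites.
We determine them from
\begin{equation}\label{G}
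G_i(\theta)\equiv\frac{F_i(Y(\theta))-F_i({\cal R}^{-1}y)}{b\,\sigma^2}=0,
\qquad i=0,\dots,m,
\end{equation}
and take $y'={\cal R}Y(\theta)$ as the new configuration. The $F_i$ span the
same space as the energy and the magnetization. Thus $y'$ consists of unit
spins and has exactly the energy and the magnetization of $y$.

It remains to prove that Eq.~(\ref{G}) has a small solution, for which we
need three estimates. First, the exact conservation laws give
$F_i({\cal R}^{-1}y)=F_i(y^*)$. Joining the spins of $x$ and $y^*$ by great
circles gives a path of length at most $\frac\pi2\|x-y^*\|$. It stays within
a distance $C\sigma$ of $y$, so that $\|\nabla F_i\|\le C\sigma$ along it.
By Eq.~(\ref{trunc}),
\begin{equation}\label{G0}
|G(0)|\le C\,\delta t^{p+1}.
\end{equation}
Second, ${\bf n}_{kj}\times{\bf X}_k=b\,{\bf X}_k\times{\bf g}_{kj}$ means
that $\partial_jY(0)=b\nabla F_j(x)$. Eqs.~(\ref{Gram}) and (\ref{trunc})
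then give
\begin{equation}\label{G1}
\partial_jG_i(0)=\sigma^{-2}\langle\nabla F_i(x),\nabla F_j(x)\rangle
=\delta_{ij}+{\cal O}(\delta t).
\end{equation}
Third, ${\bf Y}_k-{\bf X}_k$ and its derivatives with respect to $\theta$
are polynomials in the axes, with bounded coefficients, and they vanish
when all axes equal ${\bf X}_k$. Since
$|{\bf n}_{kj}-{\bf X}_k|\le\sqrt2\,b|{\bf g}_{kj}|$, they are bounded by
$C\sum_j|{\bf g}_{kj}|$. Consequently $Y-x$, $\partial_jY$,
$\partial_j\partial_lY$, and $\nabla F_i(Y)$ have norm at most $C\sigma$
for all $\theta$. Differentiating
$b\sigma^2\partial_jG_i=\langle\nabla F_i(Y),\partial_jY\rangle$ once more
produces two terms of size $C\sigma^2$, whence
\begin{equation}\label{G2}
|\partial_j\partial_lG_i(\theta)|\le C .
\end{equation}
Neither $\sigma$ nor $N$ appears in Eqs.~(\ref{G0})--(\ref{G2}).

We now use the Newton-Kantorovich theorem \cite{OR}. Suppose that
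$\|DG(0)^{-1}\|\le k_1$, that $|DG(0)^{-1}G(0)|\le k_2$, and that $DG$ has
the Lipschitz constant $k_3$, with $\chi=2k_1k_2k_3\le1$. Then Newton's
iterates from $\theta^{(0)}=0$ converge to a root $\theta$, and
$|\theta^{(n)}-\theta|\le2k_2\chi^{2^n-1}$ for $n\ge0$. For sufficiently
small $\delta t$ our estimates allow $k_1=2$, $k_2=C\delta t^{p+1}$, and
$k_3=C$. In particular $\|Y(\theta)-x\|\le C\sigma\delta t^{p+1}$.

This proves our main result. {\em For every even $p$ there is a
$\delta t_0>0$, independent of $N$ and of the configuration, such that for
$\delta t\le\delta t_0$ the step $y\to y'$ is well defined, conserves spin
lengths, energy, and magnetization exactly, and satisfies}
\begin{equation}\label{main}
\|y'-{\cal R}y^*\|\le C\sigma\,\delta t^{p+1}\le C\sqrt N\,\delta t^{p+1}.
\end{equation}
Rigidly rotating states of any amplitude have $\sigma=0$ and are integrated
without error. In general, exact trajectories separate at most like
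$e^{\Lambda t}$. Summing Eq.~(\ref{main}) over the steps therefore bounds
the root mean square error per spin at time $t$ by
$C(e^{\Lambda t}-1)\,\delta t^p$.

\section{The methods in comparison}
Because the angles in Eq.~(\ref{Y}) are the same at all sites, each $G_i$ is
a trigonometric polynomial of degree at most $\nu$ in each angle. Here
$\nu=2$ for Eq.~(\ref{H}) and $\nu=4$ for $\Ht$. It is determined by its
values at $(2\nu+1)^{m+1}$ points, after which Eq.~(\ref{G}) can be solved
without reference to the lattice. In contrast to the midpoint method, a
fully conservative step thus needs only a {\em fixed} number of sweeps,
whatever precision is demanded. This number is large, however: for
Eq.~(\ref{H}) there are 25 points in the anisotropic case and 625 in the
isotropic case. At finite precision it is simpler to evaluate $G$ and $DG$
on the lattice in each Newton iteration. Energy and magnetization have
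Lipschitz constants $C\sqrt N$, so after $n$ iterations their errors per
spin are at most
\begin{equation}\label{Newton}
\left(C\,\delta t^{p+1}\right)^{2^n}.
\end{equation}
For $p=4$ two iterations per step give the order $\delta t^{20}$. The
estimate of Ref.~\cite{OMF} quoted in Sec.~II reaches this order after 18
iterations in each of five stages.

Our correction uses sums over the whole lattice, and one may ask whether a
local method could do as well. We show that it cannot. Consider
Eq.~(\ref{H}) with $J\neq0$ and arbitrary $\lambda$ and $D$ on a periodic
hypercubic lattice of $L^d$ sites. Let
$\Phi(\delta t,y)=y+\delta t\,f(y)+{\cal O}(\delta t^2)$ be any smooth
one-step method which maps unit spins to unit spins. We say that it has
range $r$ if each new spin depends only on old spins at most $r$ sites away
in each direction. A sublattice update or a simultaneous update of all spins
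in their local fields increases the range by at most one. No symmetry of
$\Phi$ is assumed. {\em If $L>4r+8$, and if one step changes ${\cal H}$ and
$M_z$ by ${\cal O}(\delta t^s)$ for every configuration, then}
\begin{equation}\label{barrier}
s\le2r .
\end{equation}

For the proof we expand about the fully polarized state. We put
$S_k^z=1-n_k$ and $S_k^x+iS_k^y=\psi_k\sqrt{2-n_k}$ with $n_k=|\psi_k|^2$,
and use the real scalar product
$\langle\psi,\psi'\rangle={\rm Re}\sum_k\bar\psi_k\psi_k'$. Then
$M_z=N-\|\psi\|^2$ and, up to a constant,
\begin{gather}
{\cal H}=\langle\psi,\epsilon\psi\rangle+E_4(\psi)+{\cal O}(\psi^6),
\nonumber\\
E_4=J\sum_{\langle k,l\rangle}\left[\tfrac12(n_k+n_l)\,
{\rm Re}(\bar\psi_k\psi_l)-\lambda n_kn_l\right]-D\sum_kn_k^2 .\label{E4}
\end{gather}
The real matrix $\epsilon$ has the plane waves
$e_{\bq}=(e^{i\bq\cdot{\bf r}_k})$ as eigenvectors. Its eigenvalues are
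$\epsilon(\bq)=\lambda\hat J(0)+2D-\hat J(\bq)$, where
$\hat J(\bq)=2J\sum_i\cos q_i$. The linearized equation of motion is
$\dot\psi=-i\epsilon\psi$.

We also need $E_4$ for $\psi=a\,e_{\bq}+a'e_{-\bq}$ with $\sin2q_1\neq0$.
Here $n_k=\rho+2|aa'|\cos(2\bq\cdot{\bf r}_k+\varphi)$ with
$\rho=|a|^2+|a'|^2$. Hence $\sum_kn_k^2=N(\rho^2+2|aa'|^2)$ and
$J\sum_{\langle k,l\rangle}n_kn_l=N[dJ\rho^2+\hat J(2\bq)|aa'|^2]$. The
first term of $E_4$ equals $\frac12\hat J(\bq)\sum_kn_k^2$, so that
\begin{equation}\label{kappa}
\frac{E_4}{N}=\left[\tfrac12\hat J(\bq)-D-d\lambda J\right]\rho^2
+\kappa(\bq)|aa'|^2,\qquad
\kappa(\bq)=\hat J(\bq)-\lambda\hat J(2\bq)-2D .
\end{equation}
Since $J\neq0$, $\kappa$ does not vanish identically.

Suppose now that $s>2r$, and let $\simeq$ denote equality up to
${\cal O}(\delta t^s)$. We expand the method in powers of $\psi$,
\[
\Phi=\Phi_0+T\psi+\Phi_2(\psi)+\Phi_3(\psi)+\dots,\qquad
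T=1-i\epsilon\,\delta t+{\cal O}(\delta t^2),
\]
where $T$ is real linear. The linear terms of $\|\Phi\|^2\simeq\|\psi\|^2$
give $T^{\sf t}\Phi_0\simeq0$, and thus $\Phi_0\simeq0$. The quadratic terms
of the two conservation laws give $T^{\sf t}T\simeq1$ and
$T^{\sf t}\epsilon T\simeq\epsilon$, and thus $T\epsilon\simeq\epsilon T$.
Write $T\psi=T_1\psi+T_2\bar\psi$. Every Taylor coefficient $Z$ of $T_1$ or
$T_2$ of order less than $s$ is then a matrix of range $r$ which commutes
with $\epsilon$.

Such a matrix is translation invariant. Indeed,
$Ze_{\bq}=\sum_{\bq'}Z_{\bq'}(\bq)\,e_{\bq+\bq'}$, where the $Z_{\bq'}$ are
trigonometric polynomials of degree at most $r$ in each $q_i$. Commutation
means that $[\epsilon(\bq+\bq')-\epsilon(\bq)]Z_{\bq'}(\bq)$ vanishes for
all wave vectors $\bq$ of the lattice. A trigonometric polynomial of degree
less than $L/2$ in each variable with this property vanishes identically.
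For $\bq'\neq0$ the first factor does not, so $Z_{\bq'}=0$. It follows that
\begin{equation}\label{Teq}
Te_{\bq}\simeq a(\bq)\,e_{\bq}+a'(\bq)\,e_{-\bq},\qquad
a(\bq)=1-i\epsilon(\bq)\,\delta t+{\cal O}(\delta t^2),
\end{equation}
where $a$ has degree at most $r$ in each $q_i$.

To control $a'$ we use the conservation of ${\cal H}+\epsilon(\bq)M_z$. Its
quadratic part has the matrix $\epsilon'=\epsilon-\epsilon(\bq)$, and
$\epsilon'Te_{\bq}\simeq0$. The cubic terms give
$\langle\epsilon'T\psi,\Phi_2(\psi)\rangle\simeq0$ for all $\psi$.
Differentiating this at $\psi=e_{\bq}$ in an arbitrary direction shows that
$\epsilon'\Phi_2(e_{\bq})\simeq0$. The quartic terms are
\[
\langle\Phi_2,\epsilon'\Phi_2\rangle+2\langle\epsilon'T\psi,\Phi_3\rangle
+E_4(T\psi)\simeq E_4(\psi),
\]
and at $\psi=e_{\bq}$ they reduce to $E_4(Te_{\bq})\simeq E_4(e_{\bq})$. For
$\sin2q_1\neq0$ we have $|a|^2+|a'|^2\simeq1$, so Eq.~(\ref{kappa}) yields
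$\kappa|aa'|^2\simeq0$ and hence $\kappa|a'|^2\simeq0$. Therefore
\[
\sin(2q_1)\,\kappa(\bq)\left(|a(\bq)|^2-1\right)\simeq0
\]
for all wave vectors of the lattice. The left-hand side has degree at most
$2r+4<L/2$, and we conclude that $|a(\bq)|^2\simeq1$ for all real $\bq$.

Finally we put $\bq=(q_1,0,\dots,0)$ and $z=e^{iq_1}$, and write
$a=\sum_{|j|\le r}a_jz^j$. We have obtained the identity
\begin{equation}\label{Laurent}
\Big(\sum_ja_jz^j\Big)\Big(\sum_j\bar a_{-j}z^j\Big)
=1+\sum_{|j|\le2r}{\cal O}(\delta t^s)\,z^j
\end{equation}
between Laurent polynomials. Here $a_0\to1$ and all other $a_j\to0$ as
$\delta t\to0$, while $a_{\pm1}=iJ\delta t+{\cal O}(\delta t^2)$. Let $o_j$
be the order of $a_j$ in $\delta t$, and let $\omega=\min_{j\neq0}o_j/|j|$,
so that $0<\omega\le1$. Substitute $z=v\,\delta t^{-\omega}$ and let
$\delta t\to0^+$. The two factors on the left tend to polynomials in $v$
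with constant term 1, and at least one of them is not constant. The
right-hand side tends to 1, because $s>2r\omega$. This contradiction proves
Eq.~(\ref{barrier}). The last step is a finite order version of Meyer's
observation that a homogeneous, scalar, unitary cellular automaton is a
shift times a phase \cite{Meyer}.

In particular, a smooth method which observes all conservation laws exactly
must have a range of at least $(L-8)/4$. This excludes every sublattice or
cluster decomposition with a fixed number of stages. It also applies to the
semi-implicit scheme SIB of Mentink {\it et al.} \cite{Mentink}, which has
$r=2$. The conservation of energy and total spin reported for that scheme
cannot be exact on large lattices. To match the order of
Eq.~(\ref{Newton}), a local method needs the range $(p+1)2^{n-1}$. Its
number of sweeps then grows exponentially with $n$, whereas that of our
method grows linearly.

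\section{Summary}
We have extended the decomposition algorithms of Ref.~\cite{KBL} so that
they conserve spin length, energy, and magnetization for the whole class of
Hamiltonians considered there. Two methods result.
\begin{description}
\item[1. Advantages of the algebraic decomposition method]
Eq.~(\ref{update}) treats crystal fields, three-spin exchange, and
biquadratic exchange by one formula, without iterations or transcendental
functions. The algorithms built from it are local, explicit, reversible, and
of any even order. They conserve spin length, energy, and phase space volume
exactly. They do not conserve the magnetization, and by
Eq.~(\ref{barrier}) this cannot be remedied within the class of smooth local
one-step methods.

\item[2. Advantages of the fully conservative method]
The rotating frame and the correction (\ref{Y}) add exact conservation of
the magnetization without loss of order. One system of two or four equations
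per step takes the place of the $3N$ equations per stage of the midpoint
method. Solvability and accuracy are guaranteed for all configurations and
system sizes, and rigidly rotating states are reproduced exactly. Each
Newton iteration doubles the guaranteed order of conservation.
\end{description}

The second method is in general neither exactly reversible nor volume
preserving. The first is therefore the natural choice if exact stationarity
of the canonical ensemble matters most, and the second if the magnetization
must not drift during a long run. We have not optimized $\delta t_0$ or the
constant in Eq.~(\ref{main}), and we have performed no simulations. Our
comparisons concern conservation laws and numbers of sweeps, and the CPU
times at the large steps used in production runs remain to be measured.

\begin{thebibliography}{99}
\bibitem{KBL} M. Krech, A. Bunker, and D. P. Landau, Comput. Phys. Commun.
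{\bf 111}, 1 (1998); arXiv:cond-mat/9805214.
\bibitem{FHL} J. Frank, W. Huang, and B. Leimkuhler, J. Comput. Phys.
{\bf 133}, 160 (1997).
\bibitem{Garanin} D. A. Garanin, {\it Energy balance and energy correction
in dynamics of classical spin systems}, arXiv:2106.14689.
\bibitem{OMF} I. P. Omelyan, I. M. Mryglod, and R. Folk,
{\it Conservation-laws-preserving algorithms for spin dynamics simulations},
arXiv:cond-mat/0012108.
\bibitem{Suzuki} M. Suzuki, Phys. Lett. A {\bf 146}, 319 (1990).
\bibitem{HLW} E. Hairer, C. Lubich, and G. Wanner, {\it Geometric Numerical
Integration}, 2nd ed. (Springer, Berlin, 2006), Secs. II.4 and IV.4.
\bibitem{Das} A. Das, K. Damle, A. Dhar, D. A. Huse, M. Kulkarni,
C. B. Mendl, and H. Spohn, {\it Nonlinear fluctuating hydrodynamics for the
classical XXZ spin chain}, arXiv:1901.00024, Sec. 5.
\bibitem{SS} R. Steinigeweg and H.-J. Schmidt, Comput. Phys. Commun.
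{\bf 174}, 853 (2006).
\bibitem{MMV} R. I. McLachlan, K. Modin, and O. Verdier, Phys. Rev. E
{\bf 89}, 061301(R) (2014).
\bibitem{Tapley} B. K. Tapley, {\it Explicit invariant-preserving
integration of differential equations using homogeneous projection},
arXiv:2511.02131.
\bibitem{Norton} R. A. Norton, D. I. McLaren, G. R. W. Quispel, A. Stern,
and A. Zanna, {\it Projection methods and discrete gradient methods for
preserving first integrals of ODEs}, arXiv:1302.2713; see Sec. 5.4.
\bibitem{MZ} R. I. McLachlan and A. Zanna, Found. Comput. Math. {\bf 5}, 87
(2005).
\bibitem{Frob} G. Frobenius, J. Reine Angew. Math. {\bf 106}, 125 (1890);
see also J. J. Duistermaat, {\it Discrete Integrable Systems: QRT Maps and
Elliptic Surfaces} (Springer, New York, 2010), Chap. 2.
\bibitem{WW} E. T. Whittaker and G. N. Watson, {\it A Course of Modern
Analysis}, 4th ed. (Cambridge University Press, 1927), Sec. 20.6. For a
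proof see A. Cie\'slik and P. Mach, Class. Quantum Grav. {\bf 39}, 225003
(2022). The sign of the first term is fixed by
$\zeta(t)\sim\dot\zeta(0)\,t$.
\bibitem{BT} W.-J. Beyn and V. Th\"ummler, SIAM J. Appl. Dyn. Syst. {\bf 3},
85 (2004).
\bibitem{OR} J. M. Ortega and W. C. Rheinboldt, {\it Iterative Solution of
Nonlinear Equations in Several Variables} (Academic Press, New York, 1970),
Sec. 12.6.
\bibitem{Meyer} D. A. Meyer, Phys. Lett. A {\bf 223}, 337 (1996).
\bibitem{Mentink} J. H. Mentink, M. V. Tretyakov, A. Fasolino,
M. I. Katsnelson, and Th. Rasing, {\it Stable and fast semi-implicit
integration of the stochastic Landau-Lifshitz equation}, arXiv:1002.1801.
\end{thebibliography}

\end{document}
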